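\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\tmix}{\tau_{\rm mix}}
\newcommand{\gap}{{\rm gap}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}

\title{The mixing time of random rewriting in a group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Consider the Markov chain on words of length $n$ representing the identity
of a group, in which each step rewrites $k$ consecutive letters, for a large
constant $k$. We prove that the mixing time is polynomial in $n$ for every
non-elementary hyperbolic group, and that it is at least $\exp(cn^{1/3})$ for
a certain group with quadratic Dehn function.
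\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group with a finite symmetric generating set $S$. We always
assume that $S$ contains the identity $e$, which as a letter is called the
{\it blank}. Call a word over $S$ {\it closed} if the product of its letters
is $e$. A closed word stays closed if a few consecutive letters are replaced
by others with the same product. For example, if $a$ and $b$ commute, then
\[
a\,b\,a^{-1}b^{-1}\;\longrightarrow\; b\,a\,a^{-1}b^{-1}
\;\longrightarrow\; b\,e\,e\,b^{-1}\;\longrightarrow\; e\,b\,e\,b^{-1}
\]
is a sequence of such moves. Let $\Omega_n$ be the set of closed words of
length $n$. The {\it rewriting chain} with window length $k\le n$ is the Markov
chain on $\Omega_n$ that moves as follows:
\begin{enumerate}
\item choose a window of $k$ consecutive positions uniformly at random;
\item replace its contents by a uniform random word of length $k$ with the
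same product.
\end{enumerate}
This is the heat-bath dynamics for a random walk bridge in the Cayley graph.

Dynamics of this kind were introduced by Balasubramanian, Gopalakrishnan,
Khudorozhkov and Lake \cite{BGKL} as a general model of constrained
one-dimensional systems; see also Hastings \cite{Ha}. They bound relaxation and
mixing times from below using the {\it Dehn function} of $\Gamma$, which
counts the relations needed to contract a closed word of length $n$ in the
worst case. They also expect the Dehn function to control these times. In
particular, they describe groups whose Dehn function is at most quadratic as
generically thermalizing no more slowly than ordinary systems with a conserved
charge. (This is stated as a physical expectation, not as a formal conjecture.)
The problem we consider is whether there is such an upper bound: does a
small Dehn function force the mixing time to be polynomial?

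Polynomial bounds are known for several related chains in which words encode
walks on a tree. These include the Motzkin chain of Bravyi, Caha, Movassagh,
Nagaj and Shor \cite{BCMNS}, its colored version due to Movassagh and Shor
\cite{MS}, and the pair-flip chain of Caha and Nagaj \cite{CN}, which
corresponds to a free product of groups of order two. The proofs rely on exact
enumeration. We know of no earlier polynomial bound for any one-ended
hyperbolic group, such as the group of a surface of genus two. A chain on
closed words of variable length was proposed by Elder, Rechnitzer and Janse van
Rensburg \cite{ERR}, and Elder and Rogers \cite{ER} discuss obstacles to its
convergence.

We show that the answer changes between linear and quadratic Dehn function.
If $\Gamma$ is any non-elementary hyperbolic group, $S$ is any generating set
as above and $k$ is a large enough constant, then
\[
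\tmix\le n^C,
\]
where $C$ depends on $\Gamma$, $S$ and $k$ (Theorem \ref{upper}). On the other
hand, there is a group with quadratic Dehn function for which almost all of
$\Omega_n$ forms a single communicating class, and yet on this class
\[
\tmix\ge \exp(cn^{1/3}),
\]
even with windows of length $cn$ (Theorem \ref{lower}). A finitely presented
group with subquadratic Dehn function is hyperbolic, and then its Dehn function
is linear (see \cite{BH}). So the upper bound covers every group with
subquadratic Dehn function except the finite and virtually cyclic ones, which
we do not treat.

The upper bound uses canonical paths. As in \cite{BCMNS}, we travel between two
words by shrinking one while growing the other beside it; here blanks carry the
freed space across. The difficulty is to shrink all words of $\Omega_n$ so that
no intermediate word is used too often. We do this by running Dehn's algorithm
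in a carefully chosen order, which removes one long subword at a time,
recursively. There are about $\log n$ scales, so we can lose only a constant
factor at each. This is possible because the subwords removed at scale $M$ can
be taken from a family of total weight $O(1/M)$, which cancels the $M$ choices
of position. In place of enumeration we use Gou\"ezel's estimates \cite{Go} for
random walk at the spectral radius.

The lower bound uses a free product. Cartwright \cite{Ca} discovered that the
return probabilities of a free product can be dictated by one factor. The
corresponding effect for random trees is known as condensation \cite{JS}.
In our example a typical closed word spends a positive fraction of its time in
a single coset of a polycyclic subgroup, and we show that it takes a very long
time for this coset to change.

\section{Mixing time, spectral gap and canonical paths}

Let $P$ be an irreducible symmetric transition matrix with nonnegative
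eigenvalues on a finite set $\Omega$, and let $\pi$ be the uniform distribution.
The rewriting chain has this form on each communicating class, since its
transition matrix is an average of orthogonal projections. The {\it mixing
time} $\tmix$ is the least $t$ such that $P^t(x,\cdot)$ is within total
variation distance $1/4$ of $\pi$ for every $x$. If $1-\gap$ is the second
largest eigenvalue, then
\begin{equation}\label{gapmix}
(\gap^{-1}-1)\log 2\;\le\;\tmix\;\le\;
\bigl\lceil \gap^{-1}\log(4|\Omega|)\bigr\rceil ;
\end{equation}
see \cite[Chapter 12]{LP}.

Suppose that each ordered pair of states is joined by a route of at most $L$
transitions, each of probability at least $p$, and that no state lies on more
than $B$ routes. The method of canonical paths \cite{DS,Si} gives
\begin{equation}\label{paths}
\gap^{-1}\le \frac{LB}{p\,|\Omega|}.
\end{equation}
For $U\subset\Omega$, let $\partial U$ be the set of states in $U$ from which
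the chain can leave $U$ in one step. Using the indicator of $U$ as a test
function gives
\begin{equation}\label{cut}
\gap\le\frac{\pi(\partial U)}{\pi(U)\pi(U^c)}.
\end{equation}
Throughout, $c$ and $C$ denote positive constants whose values may change from
line to line. They may depend on $\Gamma$, $S$ and other fixed parameters.

\section{Words and random walks in hyperbolic groups}\label{hyp}

Except in Section \ref{lb}, the group $\Gamma$ is hyperbolic and
non-elementary, that is, not finite or virtually cyclic. Let $d$ be the word
metric, let $|x|=d(e,x)$ and let $B_r=\{x:|x|\le r\}$. Note that
$|B_r|\le|S|^r$. The Gromov product is
$(x|y)_z=\frac12(d(x,z)+d(y,z)-d(x,y))$, and we fix $\delta$ such that
\begin{equation}\label{four}
(x|y)_z\ge\min\{(x|u)_z,(u|y)_z\}-\delta\qquad\mbox{for all $x,y,z,u$.}
\end{equation}
By repeated bisection, any points $x_0,\dots,x_m$ satisfy
\begin{equation}\label{chain}
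(x_0|x_m)_e\ge\min_i\,(x_i|x_{i+1})_e-\delta\lceil\log_2m\rceil .
\end{equation}

For a word $\alpha$, write $\ell(\alpha)$ for its length and $\bar\alpha$ for
its product. We call $|\bar\alpha|$ the {\it span} of $\alpha$. Subwords always
consist of consecutive letters. The {\it path} of $\alpha$ is the sequence
$x_0=e,x_1,\dots,x_{\ell(\alpha)}$ of its partial products. Let $\lambda>1$ be
the norm on $\ell^2(\Gamma)$ of the operator with kernel
${\bf 1}(x^{-1}y\in S)$, and let $Q$ be this operator divided by $\lambda$.
Give each word, or path, the {\it weight}
\[
w(\alpha)=\lambda^{-\ell(\alpha)} .
\]
The weight of a set is the sum of the weights of its elements. Define
$G_j=\sum_{i\ge j}Q^i$, entry by entry, and $G=G_0$. Thus $G_j(x,y)$ is the
weight of the paths from $x$ to $y$ of length at least $j$.

We use the following four known results.
\begin{description}
\item[(H1)] {\it Local geodesics} \cite[III.H.1.13--14]{BH}. There are constants
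$k_0$ and $\kappa$ such that if every subword of $\alpha$ of length at most
$k_0$ is geodesic, then $\ell(\alpha)\le\kappa|\bar\alpha|$.

\item[(H2)] {\it Local limit theorem} \cite[Theorem 1.1]{Go}. The quantity
$Q^n(e,e)=\lambda^{-n}|\Omega_n|$ lies between $c(n+1)^{-3/2}$ and
$C(n+1)^{-3/2}$.

\item[(H3)] {\it Ancona's inequality at the spectral radius}
\cite[Theorem 2.3]{Go}. There is a constant $C_0$ such that
$G(u,v)\le C_0\,G(u,z)G(z,v)$ whenever $(u|v)_z\le2\delta$. (Such a $z$ is
within bounded distance of a geodesic from $u$ to $v$.)

\item[(H4)] {\it Rapid decay} \cite{Jo,dlH}. If $f$ is supported on $B_h$,
where $h\ge2$, then $\|f*f'\|_2\le h^C\|f\|_2\|f'\|_2$ for all
$f'\in\ell^2(\Gamma)$.
\end{description}
We record two consequences. Let $q_j=Q^j(e,\cdot)$, so that $Q^jf=f*q_j$.
By (H2) we have $\|q_j\|_2^2=Q^{2j}(e,e)\le C(j+1)^{-3/2}$. The Cauchy--Schwarz
inequality then gives $q_j(x)\le C(j+1)^{-3/2}$, and summing over $j\ge|x|$
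gives
\begin{equation}\label{decay}
G(e,x)\le C(|x|+1)^{-1/2}.
\end{equation}
Next, let $\Pi_h$ be the orthogonal projection onto $\ell^2(B_h)$. By (H4) we
have $\|Q^j\Pi_h\|\le h^C(j+1)^{-3/4}$. Splitting $Q^j$ into two halves gives
$\|\Pi_hQ^j\Pi_h\|\le h^C(j+1)^{-3/2}$, and hence
\begin{equation}\label{op}
\|\Pi_hG_j\Pi_h\|\le h^C(j+1)^{-1/2}\qquad(h\ge2,\ j\ge0).
\end{equation}

\section{Upper bound: main theorem}

A {\it reduction} replaces a non-geodesic subword of length at most $k_0$ by a
shorter word with the same product. (Deleting a blank is an example.)
A {\it derivation} of $\alpha$ is a sequence of words that starts with $\alpha$,
proceeds by reductions, and ends when no reduction is possible. We call these
words its {\it terms}. By (H1) the last term has length at most
$\kappa|\bar\alpha|$. In particular it is empty if $\alpha$ is closed; this is
Dehn's algorithm.

\begin{theorem}\label{upper}
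Let $\Gamma$ be a non-elementary hyperbolic group, let $S$ be a finite
symmetric generating set containing $e$, and fix $k>k_0$. There is a constant
$C$ such that for all $n\ge k$ the rewriting chain on $\Omega_n$ is irreducible
and satisfies $\gap\ge n^{-C}$ and $\tmix\le n^C$.
\end{theorem}

The theorem follows from the next proposition, which we prove in
Section \ref{sched}.

\begin{proposition}\label{load}
For $n\ge2$, one can choose a derivation of each word in $\Omega_n$ so that
every word $\eta$ is a term of at most $n^C\lambda^{n-\ell(\eta)}$ of them.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $\gamma,\gamma'\in\Omega_n$. The route from $\gamma$ to $\gamma'$ passes
through words
\[
\eta\,e^j\,\eta',\qquad j=n-\ell(\eta)-\ell(\eta'),
\]
where $\eta$ and $\eta'$ are terms of the chosen derivations of $\gamma$ and
$\gamma'$. Start with $\eta=\gamma$ and $\eta'$ empty, and repeat the following
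until $\eta'=\gamma'$:
\begin{enumerate}
\item if replacing $\eta'$ by the preceding term keeps $j\ge0$, do so;
\item otherwise, replace $\eta$ by the next term.
\end{enumerate}
In the second case $\eta$ is nonempty and $j<k_0$ before the step. So the
procedure is well defined, it takes at most $2n$ steps, and $j<2k_0$ throughout.

A step of the second kind changes $\eta=u\sigma v$ to $u\sigma'v$. To carry it
out in the chain, rewrite $\sigma$ as $\sigma'e^i$, and then slide the block of
$i\le k_0$ blanks past the letters of $v$ one at a time. For a step of the
first kind, slide a block of blanks from the middle into $\eta'$ and use it to
undo a reduction. Each move changes at most $k_0+1$ consecutive letters, so it
has probability at least $1/(n|S|^k)$. The route has length at most $Cn^2$.

Every word on the route is obtained from one of the pairs $(\eta,\eta')$ visited
by the procedure by inserting two blocks of blanks, of total length less than
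$2k_0$, one of them between $\eta$ and $\eta'$. A given word of $\Omega_n$
arises in this way from at most $Cn^2$ pairs. By Proposition \ref{load}, each
such pair is visited for at most
\[
n^{C}\lambda^{2n-\ell(\eta)-\ell(\eta')}\le n^C\lambda^{n+2k_0}
\]
choices of $(\gamma,\gamma')$. Hence (\ref{paths}) gives
$\gap^{-1}\le n^C\lambda^n/|\Omega_n|$. The theorem now follows from (H2) and
(\ref{gapmix}).
\end{proof}

\section{Choosing the order of the reductions}\label{sched}

We need three lemmas. The first two are proved in Section \ref{sub}, and the
third in Appendix B.

\begin{lemma}\label{rare}
For all $A,B>0$ there are $\epsilon\in(0,1)$ and $C$ with the following
property. For every $m\ge1$, the words of length $m$ that have span at most
$A\log m$ and no closed subword of length at least $\epsilon m$ have total
weight at most $Cm^{-B}$.
\end{lemma}

\begin{lemma}\label{minimal}
For an integer $q\ge1$, let $\cM_q$ be the set of closed words of length at
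least $q$ whose proper closed subwords all have length less than $q$. Then
$w(\cM_q)\le C/q$.
\end{lemma}

\begin{lemma}\label{split}
Let $\alpha$ have length $m\ge1$ and span at most $r$, and let
$r'=r/2+2+2\delta\lceil\log_2m\rceil$.
\begin{description}
\item[(i)] We can write $\alpha=\alpha_1\alpha_2$, where both factors have span
at most $r'$.
\item[(ii)] If $m\ge16$, then $\alpha$ has a subword with length in $[m/8,m/2]$
and span at most $r'$.
\end{description}
\end{lemma}

\subsection{Scripts}

To count the words whose derivations pass through $\eta$, we describe how to
recover them from $\eta$. All positions in the description are measured from a
single point. This lets us reuse a description unchanged when the word sits
inside a longer one.

An {\it edit} is a triple $(i,a,\beta)$, where $i$ and $a\ge0$ are integers and
$\beta$ is a word. To apply it to a word at {\it anchor} $p$, keep the first
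$p+i$ letters, replace the next $a$ letters by $\beta$, and keep the rest.
(The result is undefined if these positions are out of range.) The weight of
the edit is $\lambda^aw(\beta)$. A {\it script} is a finite sequence of edits,
applied in order at the same anchor, and its weight is the product of their
weights. Thus a script that turns $\eta$ into $\alpha$ has weight
$w(\alpha)/w(\eta)$.

Let $W(M,r)$ be the set of words with length at most $M$ and span at most $r$.
Say that a set $\cH$ of scripts {\it serves} $W(M,r)$ if we can choose a
derivation of each $\alpha\in W(M,r)$ so that each of its terms is turned into
$\alpha$ by some script in $\cH$, at some anchor in $\{0,\dots,\ell(\alpha)\}$.
Let $K(M,r)$ be the least weight of such a set. It is finite, at least $1$, and
nondecreasing in both arguments.

Fix $A$ so that $2+2\delta\lceil\log_2N\rceil\le\frac14A\log N$ for all real
$N\ge2$. The next two lemmas decrease the length and the span, respectively.

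\begin{lemma}\label{length}
There are $\epsilon>0$ and $C$ such that if $M$ is sufficiently large and
$A\log M\le r\le2A\log M$, then
\[
K(M,r)\le C\,K((1-\epsilon)M,r).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{rare} with $3A$ in place of $A$ and with
$B=2+2\kappa A\log\lambda$, and let $\epsilon_1$ be the resulting constant. Put
$\epsilon=\epsilon_1/32$ and $q=\lceil2\epsilon M\rceil$. Let $\cF$ consist of
\begin{enumerate}
\item the words in $\cM_q$ of length at most $M/2$;
\item the words with length in $[M/16,M/2]$, span at most $r$, and no closed
subword of length at least $q$.
\end{enumerate}
A word of the second kind with length $m$ has no closed subword of length at
least $\epsilon_1m$, and for large $M$ its span is at most $3A\log m$. So Lemmas
\ref{rare} and \ref{minimal} give
\begin{equation}\label{family}
\sum_{\beta\in\cF}\lambda^{\kappa|\bar\beta|}w(\beta)
\;\le\;\frac Cq+M^{2\kappa A\log\lambda}\sum_{m\ge M/16}Cm^{-B}
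\;\le\;\frac CM .
\end{equation}

Let $V=W((1-\epsilon)M,r)$, and let $\cH$ be a set of least weight serving $V$.
For the words of $V$ we keep the corresponding derivations. Note that
$\cF\subset V$. For $\beta\in\cF$, let $\tau_\beta$ be the last term of its
derivation, so that $\ell(\tau_\beta)\le\kappa|\bar\beta|\le\epsilon M$.

Now let $\alpha\in W(M,r)\setminus V$. By Lemma \ref{split}(ii) it has a subword
with length in $[M/16,M/2]$ and span at most $r$. Either this subword is of the
second kind, or it has closed subwords of length at least $q$, and a shortest
one is of the first kind. Hence $\alpha=u\beta v$ with $\beta\in\cF$. Since
$\ell(\beta)\ge2\epsilon M$, we have $u\tau_\beta v\in V$. Derive $\alpha$ by
first following the derivation of $\beta$ in place, and then following the
derivation of $u\tau_\beta v$.

Each term of the first phase is turned into $\alpha$ by a script in $\cH$, with
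its anchor shifted by $\ell(u)$. Each term of the second phase is turned into
$u\tau_\beta v$ by a script in $\cH$ at some anchor $p$, and then into $\alpha$
by the edit $(i,\ell(\tau_\beta),\beta)$ with $i=\ell(u)-p$. Here $|i|\le M$.
So $W(M,r)$ is served by a set of weight at most
\[
K((1-\epsilon)M,r)\Bigl(1+(2M+1)\sum_{\beta\in\cF}
\lambda^{\kappa|\bar\beta|}w(\beta)\Bigr),
\]
and the lemma follows from (\ref{family}).
\end{proof}

\begin{lemma}\label{span}
If $2\le M\le N$ and $r=A\log N$, then $K(M,r)\le N^CK(M,3r/4)$.
\end{lemma}

\begin{proof}
Let $\cH$ be a set of least weight serving $W(M,3r/4)$. By Lemma
\ref{split}(i), each $\alpha\in W(M,r)$ is a concatenation $\alpha_1\alpha_2$ of
two words in $W(M,3r/4)$. Follow the derivation of $\alpha_1$, and then that of
$\alpha_2$. The result has length at most $2\kappa r$, and we finish with
arbitrary reductions.

In the first phase $\alpha$ is recovered by a script in $\cH$. In the second it
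is recovered by a script in $\cH$ followed by one edit that restores $\alpha_1$.
In the third it is recovered by one edit that replaces the whole word. The extra
edits $(i,a,\beta)$ all have $|i|\le N$, $a\le2\kappa r$ and $|\bar\beta|\le r$.
By (\ref{decay}), their total weight is at most
\[
(2N+1)(2\kappa r+1)\lambda^{2\kappa r}\sum_{x\in B_r}G(e,x)\le N^C .
\]
Since $K(M,3r/4)\ge1$, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{load}}

Define $K^*(N)=K(N,A\log N)$. Let $N$ be large and put $r=A\log N$. Lemma
\ref{length} applies to every $M\in[N^{3/4},N]$. Using it $O(\log N)$ times, and
then using Lemma \ref{span} once, we get
\[
K^*(N)\le N^CK(N^{3/4},r)\le N^{C'}K^*(N^{3/4}).
\]
On iterating, the exponents form a geometric series, so $K^*(N)\le CN^{4C'}$.

Choose derivations, and a set of scripts of weight $K^*(n)$, for
$W(n,A\log n)\supset\Omega_n$. If $\eta$ is a term of the derivation of
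$\gamma\in\Omega_n$, then $\gamma$ is determined by $\eta$, one of $n+1$
anchors, and a script in this set of weight $\lambda^{\ell(\eta)-n}$. There are
at most $K^*(n)\lambda^{n-\ell(\eta)}$ such scripts. \qed

\section{Words without long closed subwords}\label{sub}

For $u,v\in\Gamma$, let $\P_{u,v}$ be the law on paths from $u$ to $v$ under
which the probability of a path is its weight divided by $G(u,v)$. It has the
Markov property: given an initial segment ending at $u'$, the rest of the path
has law $\P_{u',v}$. The reversed path has law $\P_{v,u}$. The following lemma
is proved in Appendix A.

\begin{lemma}\label{meet}
Let $o,o'\in\Gamma$, and call $\varphi(z)=(z|o')_o$ the level of $z$. Suppose
that $u_1,u_2$ have level at most $h_0$ and $v_1,v_2$ have level at least
$h_0+h$, where $h\ge0$. Then, with probability at least $1-C\exp(-ch)$,
independent paths with laws $\P_{u_1,v_1}$ and $\P_{u_2,v_2}$ have a common
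vertex whose level is strictly between $h_0$ and $h_0+h$. The constants depend
only on $\Gamma$ and $S$.
\end{lemma}

\subsection{Proof of Lemma \ref{rare}}

We choose $\epsilon$ at the end, and we may assume that $m$ is large. Let
$h=\lceil\log^2m\rceil$ and $b=\lceil\epsilon m\rceil$. Let $x_0,\dots,x_m$ be
the path of a word as in the lemma, so that $|x_m|\le A\log m\le h/3$.

\medskip\noindent
{\bf Case 1: for some $t$, the vertices $x_t,\dots,x_{t+b}$ all lie outside
$B_h$.} Put $x=x_t$, $y=x_{t+b}$ and $z=x_m$. By (\ref{chain}) we have
$(x|y)_e\ge2h/3$. The paths $x_0,\dots,x_t$ and $x_m,\dots,x_{t+b}$ are
disjoint, since a common vertex would give a closed subword of length at least
$b$. Apply Lemma \ref{meet} with $o=e$ and $o'=x$. Both paths start at level at
most $h/3$ and end at level at least $2h/3$. So, for given $x,y,z$, such pairs
of disjoint paths have weight at most $C\exp(-ch)G(e,x)G(y,z)$. By (\ref{op})
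and $\|Q\|=1$, the total weight in this case is at most
\[
C\exp(-ch)\sum_{z\in B_{A\log m}}\ \sum_{x,y\in B_m}G(e,x)Q^b(x,y)G(y,z)
\le m^C\exp(-c\log^2m).
\]

\medskip\noindent
{\bf Case 2: any $b+1$ consecutive times include a visit to $B_h$.}
Let $J=\lfloor1/(4\epsilon)\rfloor$, so that $2Jb\le m$. For $1\le i\le J$, cut
the path at a visit to $B_h$ during $[(2i-1)b,2ib]$. The first $J$ pieces have
length at least $b$. By (\ref{op}), the total weight in this case is at most
\[
\sum_{z\in B_{A\log m}}\bigl((\Pi_hG_b\Pi_h)^J\,\Pi_hG\Pi_h\bigr)(e,z)
\le m^{A\log|S|}\bigl(h^Cb^{-1/2}\bigr)^Jh^C\le Cm^{A\log|S|-J/3}.
\]
It remains to take $\epsilon$ small enough that $J/3\ge B+A\log|S|$. \qed

\subsection{Proof of Lemma \ref{minimal}}

A {\it bigon} is an ordered pair of paths from $e$ to the same vertex $x$ that
have no common vertex other than $e$ and $x$. Its length is the sum of the two
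lengths, and its weight is the product of the two weights.

\begin{lemma}\label{bigon}
For $j\ge1$, the bigons of length at least $j$ have total weight at most
$Cj^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $x$, let $L=|x|$, and let $\varphi(z)=(z|x)_e$. At the cost of a factor $2$,
assume that the first path has length at least $j/2$. Let
$t=\lfloor j/4\rfloor$, and let $z$ be the vertex of the first path at time $t$.
Regard the two paths as independent samples from $\P_{e,x}$.

Suppose first that $\varphi(z)\le L/2$. Condition on the first $t$ steps of the
first path, and apply Lemma \ref{meet} with $h_0=h=L/2$ to the rest of it and to
the second path. The conditional probability of a bigon is at most
$C\exp(-cL)$.

If $\varphi(z)>L/2$, reverse both paths. Stop the first one at the first time,
not less than $t$, at which $\varphi>L/2$. There is such a time because the
path has length at least $2t$. Since $(\,\cdot\,|e)_x=L-\varphi$, Lemma
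\ref{meet} with $o=x$ and $o'=e$ gives the same bound on the conditional
probability.

In both cases the conditioning requires the first path to have length at least
$t$, which has probability $G_t(e,x)/G(e,x)$. So the bigons in question that end
at $x$ have weight at most $C\exp(-cL)G_t(e,x)G(e,x)$. By the Cauchy--Schwarz
inequality and (\ref{op}), the sum over $x$ is at most
\[
C\sum_{L\ge0}\exp(-cL)(L+2)^C(t+1)^{-1/2}\le Cj^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{minimal}]
Since $w(\cM_q)\le G(e,e)$, we may assume that $q\ge4$. Let $\epsilon$ be given
by Lemma \ref{rare} for $A=1$ and $B=2$. Write $\beta\in\cM_q$ as $u\beta'v$,
where $\beta'$ is a longest proper closed subword, and let $a=\ell(\beta')<q$.

If $a<\epsilon(q-1)$, then Lemma \ref{rare} applies to $\beta$ with its last
letter deleted. These words have total weight at most
$C\sum_{m\ge q-1}m^{-2}\le C/q$.

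For the remaining words, note that the paths of $u$ and $v^{-1}$ form a bigon.
Indeed, a common vertex other than $e$ and $\bar u$ would give a proper closed
subword longer than $\beta'$. The bigon has length at least $q-a$. By (H2) and
Lemma \ref{bigon}, the total weight is at most
\[
C\sum_{\epsilon(q-1)\le a<q}a^{-3/2}(q-a)^{-1/2}\le C/q.\qedhere
\]
\end{proof}

\section{Lower bound}\label{lb}

Let $H_0=\Z^3\rtimes\Z^2$, where $\Z^3$ is the ring of integers of a totally
real cubic field and $\Z^2$ is its group of totally positive units. This is a
polycyclic group of exponential growth, and a cocompact lattice in
${\rm Sol}_5$. We use the following known results.
\begin{description}
\item[(P1)] The Dehn function of $H_0$ is quadratic \cite{Dr,LePi}.

\item[(P2)] A group with quadratic Dehn function has linear filling length
\cite{Pa,Ri}. That is, given a finite presentation, there is a constant
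$C_1\ge1$ such that a closed word of length $m$ can be changed to the empty
word, by relations and free cancellations and insertions, through words of
length at most $C_1m$.

\item[(P3)] On a polycyclic group of exponential growth, let $p_y$ be the
$y$-step return probability of the walk whose steps are uniform on a finite
symmetric generating set. Then $p_y\le C\exp(-cy^{1/3})$, and
$p_y\ge\exp(-Cy^{1/3})$ if the set contains $e$ \cite{HS,Al}.
\end{description}
Let $S_0$ be a finite symmetric generating set of $H_0$ that does not contain
$e$. Let $F$ be a cyclic group whose order $R$ is a sufficiently large constant.
Define
\[
H=H_0\times F,\qquad \Gamma=H*\langle t\mid t^2\rangle,\qquad
S_H=S_0\cup F,\qquad S=S_H\cup\{t\}.
\]
By the normal form theorem for free products, a nonempty closed word contains
either $tt$ or a nonempty closed subword over $S_H$. Contracting these one after
another shows that $\Gamma$ also has quadratic Dehn function.

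We call the cosets $gH$ {\it sheets}. The Cayley graph of $\Gamma$ consists of
the sheets, joined by $t$-edges in the pattern of a tree. A step of a path is
{\it in} a sheet if both of its endpoints are. Our distinguishing statistic is
\[
Y(\gamma)=\mbox{the number of steps of the path of $\gamma$ in the sheet $H$}.
\]
Let $\pi$ be the uniform distribution on $\Omega_n$, and let $\Omega_n^\circ$ be
the communicating class of the word $e^n$. In the following statements $n$ is
sufficiently large.

\begin{lemma}\label{neck}
There is a constant $\rho>0$ such that $\pi(Y=y)\le C\exp(-cy^{1/3})$ whenever
$n^{7/10}\le y\le2\rho n$.
\end{lemma}

\begin{lemma}\label{sides}
We have $\pi(Y\ge\rho n)\ge c$ and $\pi(Y<\rho n)\ge c$.
\end{lemma}

\begin{lemma}\label{class}
There is a constant $k_1$ such that $\pi(\Omega_n^\circ)\ge1-\exp(-cn)$ whenever
$k\ge k_1$.
\end{lemma}

\begin{theorem}\label{lower}
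The group $\Gamma$ is finitely presented and has quadratic Dehn function.
If $n$ is sufficiently large and $k_1\le k\le\rho n$, then $\Omega_n^\circ$
contains all but an exponentially small fraction of $\Omega_n$, and the
rewriting chain on $\Omega_n^\circ$ satisfies
\[
\tmix\ge\exp(cn^{1/3}).
\]
\end{theorem}

\begin{proof}
Let $U=\Omega_n^\circ\cap\{Y\ge\rho n\}$. By Lemmas \ref{sides} and \ref{class},
both $U$ and $\Omega_n^\circ\setminus U$ have probability at least $c$. A move
does not alter the path outside its window, so it changes $Y$ by at most $k$.
Hence $\rho n\le Y\le2\rho n$ on $\partial U$, and Lemma \ref{neck} gives
$\pi(\partial U)\le\exp(-cn^{1/3})$. Now apply (\ref{cut}) and (\ref{gapmix}).
\end{proof}

\subsection{A branching process}

An {\it excursion} is a closed word $t\omega t$ whose path lies outside $H$
except at its endpoints. A {\it decoration} is a concatenation of zero or more
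excursions. Every closed word with $Y=y$ has a unique expression
\begin{equation}\label{core}
\sigma_0\,a_1\,\sigma_1\cdots a_y\,\sigma_y,
\end{equation}
where $a_1\cdots a_y$ is a closed word over $S_H$, called the {\it core}, and
the $\sigma_i$ are decorations. Conversely, every such expression is a closed
word with $Y=y$. The word $t\omega t$ is an excursion exactly when $\omega$ has
the form (\ref{core}) with $\sigma_i$ empty whenever $a_1\cdots a_i$ is closed.
The other $\sigma_i$, of which there are at most $y$, are arbitrary. We call $y$
the {\it size} of the excursion.

Let $s=|S_H|$, and let $p_y$ and $p_y^0$ be the return probabilities for uniform
steps in $S_H$ and $S_0$, respectively. Put $\theta=|S_0|/s$. Given that exactly
$j<y$ of its $y$ steps are in $S_0$, the walk on $H$ returns with probability
$p_j^0/R$. Also,
$\sum_{y\ge j}(y+1)\binom yj\theta^j(1-\theta)^{y-j}=(j+1)\theta^{-2}$.
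Bounding the terms with $j=y$ separately, we get
\begin{equation}\label{small}
s^{-2}\sum_{y\ge0}(y+1)p_y\le\frac1{R|S_0|^2}\sum_{j\ge0}(j+1)p_j^0+\frac1{R^2}
\le\frac18,
\end{equation}
by (P3), provided that $R$ is large.

Let $E(z)$ and $D(z)=1/(1-E(z))$ be the generating functions, by length, of
excursions and decorations. From now on let $z$ be the supremum of the positive
numbers satisfying $szD(z)\le1$, and write $E=E(z)$ and $D=D(z)$. Then
$0<z\le1/s$, and $szD\le1$ by monotone convergence. The excursions of size $y$
contribute at most
\begin{equation}\label{size}
z^2\cdot s^yp_y\cdot z^yD^y\le s^{-2}p_y\,(szD)^y
\end{equation}
to $E$. In particular $E\le1/8$.

A {\it random decoration} takes the value $\sigma$ with probability
$z^{\ell(\sigma)}/D$. Let $\Lambda$ be its length. It consists of a geometric
number of independent excursions, with mean $E/(1-E)$. Given the cores of these
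excursions, the arbitrary decorations inside them are independent random
decorations, which we call its children. This defines a Galton--Watson process.

\begin{lemma}\label{tail}
We have $szD=1$ and $\P(\Lambda\ge j)\le C\exp(-cj^{1/3})$. Furthermore, let
$b\ge1$ and take at most $j$ independent random decorations. The probability
that their total length is at least $j$, while all excursions in all generations
have size at most $b$, is at most $C\exp(-cjb^{-2/3})$.
\end{lemma}

\begin{proof}
Explore the first $2j$ individuals of the forest in breadth-first order, adding
independent ones if it dies out. Let $V_1,\dots,V_J$ be the sizes of their
excursions, each increased by $2$. The sum of the $V_i$ is the number of letters
that belong to these individuals and not to their children, and it bounds the
number of children. If the sum is less than $j$, then the forest has fewer than
$2j$ individuals and total length less than $j$.

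The $V_i$ are the first $J$ terms of an i.i.d.\ sequence. By (\ref{small}),
(\ref{size}) and (P3), we have $\E V_1\le1/(4E)$ and
$\P(V_1\ge x)\le C\exp(-cx^{1/3})$. The variable $J$ is a sum of $2j$ independent
geometric variables and has mean at most $16Ej/7$. So $J\le3Ej$ except with
probability $C\exp(-cj)$.

Let $V_i'=\min(V_i,b+2)$ and $\vartheta=c_1(b+2)^{-2/3}$, with $c_1$ small.
Since $\vartheta V_1'\le c_1V_1^{1/3}$, we have
$\E\exp(\vartheta V_1')\le1+\vartheta\,\E V_1+C\vartheta^2$. Therefore
\[
\P\Bigl(\sum_{i\le3Ej}V_i'\ge j\Bigr)
\le\exp\bigl(-\vartheta j+\tfrac34\vartheta j+C\vartheta^2j\bigr)
\le\exp(-\vartheta j/8).
\]
On the event in the last assertion, truncation does not affect the individuals
of the forest, so $\sum_{i\le J}V_i'\ge j$ there. This proves the last
assertion. When $b=j$, truncation does not change the event
$\sum_{i\le J}V_i\ge j$, and we get the tail bound for $\Lambda$.

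Finally, suppose that $szD<1$. Then $V_1$ has an exponential tail by
(\ref{size}). The same calculation, with constant $\vartheta$ and no truncation,
shows that $\Lambda$ has one too. So the series $D(\cdot)$ converges, and is
continuous, beyond $z$. This contradicts the definition of $z$.
\end{proof}

Let $\Lambda_0,\Lambda_1,\dots$ be independent copies of $\Lambda$. Since
$szD=1$, the expression (\ref{core}) gives
\begin{equation}\label{count}
z^n\,\#\{\gamma\in\Omega_n:Y(\gamma)=y\}
=D\,p_y\,\P(\Lambda_0+\dots+\Lambda_y=n-y).
\end{equation}
Define $u_n=z^n|\Omega_n|$. The sum over $y\le n$ of the probabilities on the
right of (\ref{count}) is the probability that a renewal process with increments
$\Lambda_i+1$ visits $n+1$. The increments have finite mean and can equal $1$,
so this is at least $c$ by the renewal theorem. By (P3),
\begin{equation}\label{un}
u_n\ge\exp(-Cn^{1/3}).
\end{equation}
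By the spectral theorem, $|\Omega_m|$ is the $m$th moment of a probability
measure on $[-|S|,|S|]$. So if $n$ is even and $m\le n$, H\"older's inequality
gives $u_m\le u_n^{m/n}$. Appending a blank shows that $u_n\ge zu_{n-1}$, which
takes care of odd $n$. With (\ref{un}), we obtain
\begin{equation}\label{ratio}
u_m\le C\,u_n\exp\bigl(C(n-m)n^{-2/3}\bigr)\qquad(0\le m\le n).
\end{equation}

\subsection{Proof of Lemma \ref{neck}}

Call a decoration {\it long} if its length exceeds $n^{9/10}$, and {\it short}
otherwise. At most $n^{1/10}$ of the $\sigma_i$ in (\ref{core}) are long, so
there are at most $\exp(n^{1/5})$ possibilities for their indices and lengths.
Given these, the word is determined by its core, its short decorations, and the
concatenation of its long decorations. The last is a closed word, of length $m$
say, and $n-m$ is $y$ plus the total length of the short decorations. By
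(\ref{ratio}), with $\vartheta=Cn^{-2/3}$,
\[
\pi(Y=y)\le C\exp(n^{1/5}+\vartheta y)\,p_y\,(sz)^y
\Bigl(\sum_{\sigma\ {\rm short}}z^{\ell(\sigma)}\exp(\vartheta\ell(\sigma))
\Bigr)^{y+1}.
\]
(We may use the exponent $y+1$ because the sum is at least $1$.) For short
$\sigma$ we have $\vartheta\ell(\sigma)\le Cn^{-1/15}\ell(\sigma)^{1/3}$. So by
Lemma \ref{tail} the sum is at most
\[
D\Bigl(1+\vartheta\,\E\bigl[\Lambda\exp(Cn^{-1/15}\Lambda^{1/3})\bigr]\Bigr)
\le D(1+C\vartheta).
\]
Using $szD=1$ and (P3), we get
\[
\pi(Y=y)\le C\exp\bigl(-cy^{1/3}+Cyn^{-2/3}+n^{1/5}\bigr).
\]
If $\rho$ is small and $n^{7/10}\le y\le2\rho n$, then each of the last two terms
in the exponent is at most $cy^{1/3}/4$. \qed

\subsection{Proof of Lemma \ref{sides}}

Let $Y^*$ be the largest number of steps in any one sheet, and let $b=n^{7/10}$.
If $Y^*\le b$, then $Y\le b$ and all excursions in all generations have size at
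most $b$. Counting as in (\ref{count}), and using Lemma \ref{tail} and
(\ref{un}), we get
\[
\pi(Y^*\le b)\le Cu_n^{-1}\exp(-cn^{8/15})\longrightarrow0 .
\]
Cyclic rotation of words preserves $\pi$. If $\gamma$ has exactly $y$ steps in
some sheet, then at least $y$ of its $n$ rotations have $Y=y$. Hence
\[
\pi(Y=y)\ge\frac yn\,\pi(Y^*=y).
\]
With Lemma \ref{neck}, this shows that $\pi(b<Y^*\le2\rho n)\to0$. So
$\pi(Y^*>2\rho n)\to1$, and the same inequality gives $\pi(Y\ge\rho n)\ge\rho$
for large $n$.

For the other bound, fix $\lceil4/\rho\rceil$ distinct sheets $g_iH$, and words
$v_i$ of a common length $L$ with $\bar v_i=g_i$. A word
$\omega\in\Omega_{n-2L}$ has $\rho n/2$ or more steps in at most $2/\rho$ sheets.
So for some $i$, at least half of these words have fewer than $\rho n/2$ steps
in $g_iH$. For each of them,
$Y(v_i^{-1}\omega v_i)\le\rho n/2+2L<\rho n$. Finally, if $m$ is the even number
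among $n-2L$ and $n-2L-1$, the moment representation gives
$|\Omega_n|\le|S|^{n-m}|\Omega_m|\le C|\Omega_{n-2L}|$. \qed

\subsection{Proof of Lemma \ref{class}}

Apply (P2) to a finite presentation of $H_0$ on $S_0$, and let
$\epsilon=1/(4C_1)$. Note that $\epsilon$ does not depend on $R$. Let $k_1\ge2$
bound the lengths of the relations. Since blanks can be moved anywhere, the
chain can apply any relation to the word formed by the non-blank letters, as long
as the result has length at most $n$.

Suppose that $\gamma\in\Omega_n$ has at most $\epsilon n$ letters outside $F$.
By merging adjacent letters of $F$ we reach a word with at most
$2\epsilon n+1\le n/C_1$ non-blank letters. Ignoring blanks, we now repeatedly
remove either $tt$ or a nonempty closed subword over $S_H$. To remove the
latter, commute its letters from $F$ together, cancel them, and contract the
rest using (P2). The number of non-blank letters never exceeds $n$, so
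$\gamma\in\Omega_n^\circ$.

When $R$ is large, the number of words with more than $\epsilon n$ letters
outside $F$ is at most
\[
2^nR^n\Bigl(\frac{|S_0|+1}R\Bigr)^{\epsilon n}\le(R/2)^n .
\]
On the other hand $|\Omega_n|\ge R^{n-1}$, as we see by counting closed words
over $F$. \qed

\section{Appendix A: Intersections of two random paths}

We return to the setting of Section \ref{hyp}.

\begin{proof}[Proof of Lemma \ref{meet}]
Let $\xi_0=o,\xi_1,\dots,\xi_L=o'$ be a geodesic. The level $\varphi$ takes
values in $[0,L]$ and changes by at most $1$ in each step, and
$\varphi(\xi_i)=i$. For $z=\xi_i$ and any $u$ we have
\[
(u|o)_z-(u|o')_z=i-\varphi(u),\qquad \min\{(u|o)_z,(u|o')_z\}\le\delta,
\]
where the second relation follows from (\ref{four}). If $\varphi(u)\le i$ and
$\varphi(v)>i+2\delta$, it follows that $(u|o')_z\le\delta$ and
$(v|o')_z>2\delta$. Then (\ref{four}) forces $(u|v)_z\le2\delta$, so (H3) gives
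\begin{equation}\label{anc}
G(u,v)\le C_0\,G(u,\xi_i)G(\xi_i,v).
\end{equation}
By symmetry, (\ref{anc}) also holds if $\varphi(u)\ge i$ and
$\varphi(v)<i-2\delta$.

Let $g=G(e,e)$. Cutting a path at its first visit to $z$ shows that
\[
\P_{u,v}(\mbox{the path visits $z$})=\frac{G(u,z)G(z,v)}{g\,G(u,v)} .
\]
Put $p=1/(2C_0g)$. By (\ref{decay}), we can fix an integer $\Delta>2\delta$ such
that $C_0^2G(e,x)^2\le p$ whenever $|x|=\Delta$.

Suppose that $\varphi(u)\le i$ and $\varphi(v)\ge i+\Delta$, and put $z=\xi_i$
and $z'=\xi_{i+\Delta}$. By (\ref{anc}), a path with law $\P_{u,v}$ visits $z$
with probability at least $2p$. Let $u'$ be its first vertex of level at least
$i+\Delta$. Using (\ref{anc}) twice at $z'$, we see that the conditional
probability of a later visit to $z$ is
\[
\frac{G(u',z)G(z,v)}{g\,G(u',v)}
\le C_0^2\,G(z,z')^2\,\frac{G(u',z')G(z',v)}{g\,G(u',v)}\le p,
\]
since the last fraction is a probability. So with probability at least $p$ the
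path visits $\xi_i$ before reaching level $i+\Delta$.

Now let $i_j=\lfloor h_0\rfloor+1+j(\Delta+1)$ for $0\le j<J$, where
$J=\lfloor h/(\Delta+1)\rfloor$. Then $h_0<i_j$ and $i_j+\Delta\le h_0+h$. Divide
each path into consecutive stages, where stage $j$ ends when the level is first
at least $i_j+\Delta$. Stage $j$ starts at level at most $i_j$. So, given the
earlier stages of both paths, they both visit $\xi_{i_j}$ during stage $j$ with
probability at least $p^2$. The probability that this never happens is at most
$(1-p^2)^J$.
\end{proof}

\section{Appendix B: Splitting a word}

\begin{proof}[Proof of Lemma \ref{split}]
Let $x_0,\dots,x_m$ be the path of $\alpha$, and let $h_t=|x_t|$. Since
$(x_t|x_{t+1})_e\ge\min(h_t,h_{t+1})-\frac12$, inequality (\ref{chain}) gives
\begin{equation}\label{height}
d(x_s,x_t)\le h_s+h_t-2\min_{[s,t]}h+1+2\delta\lceil\log_2m\rceil .
\end{equation}

\noindent{\bf (i)} Cut at the last time $t$ with $h_t=\lfloor h_m/2\rfloor$. The
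first factor has span at most $r/2$. Since $h\ge h_t$ on $[t,m]$, the bound for
the second follows from (\ref{height}).

\medskip\noindent{\bf (ii)} Call $[s,t]$ an {\it arch} if
$h_s=h_t=\min_{[s,t]}h$. Suppose that some arch has length at least $m/8$, and
let $[s,t]$ be a shortest such arch. Either it is the union of two shorter
arches, or $[s+1,t-1]$ is an arch. In both cases $t-s\le m/4$, and (\ref{height})
shows that the corresponding subword has span at most $r'$.

Now suppose that every arch has length less than $m/8$. Call $t$ a {\it ladder
time} if $h_t=\min_{[t,m]}h$; thus $0$ is a ladder time. If $t<m$ is a ladder
time, then either $h$ later returns to the value $h_t$, which ends an arch at a
ladder time, or $t+1$ is a ladder time. So consecutive ladder times differ by
less than $m/8$, and there are ladder times $t_1<t_2$ with $t_1$ and $t_2-t_1$
both in $[m/8,m/4]$. Since $h_{t_2}\le h_m\le r$, the increase of $h$ over one of
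$[0,t_1]$ and $[t_1,t_2]$ is at most $r/2$. Apply (\ref{height}) to that
interval.
\end{proof}

\end{document}
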